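# Degrees of toric $b$-divisors on smooth models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed degree of toric $b$-divisors was defined by Botero as the limit of the intersection numbers of their incarnations on smooth toric models. We show that in dimension at least three a toric $b$-divisor is integrable in this sense if and only if it is Cartier. We then prove that, for arbitrary compact convex sets and in every dimension, the mixed volume is nevertheless the limit of these intersection numbers along a cofinal sequence of smooth models. No nef incarnations are required. For a convex set $\Delta$ whose $b$-divisor is not Cartier we determine all cluster values of the self-intersection numbers. They fill $[-\infty,3!\operatorname{vol}(\Delta)]$ in dimension three and $[-\infty,+\infty]$ in higher dimension.

## 1. Introduction

A $b$-divisor is a compatible family of divisors on all birational models of a variety. Such families appear when the singularities of a metric cannot be captured on a single model. For the line bundle of Jacobi forms, Burgos, Kramer and Kühn [BKK] recover the expected degree as a limit of self-intersection numbers on blow-ups of a surface. Botero [Bot] takes this limit as the definition of the degree on toric varieties of any dimension.

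Let $\Sigma$ be a smooth complete fan of dimension $n$ and let $R(\Sigma)$ be the directed set of its smooth subdivisions. Toric $b$-divisors $\mathbf D_1,\dots,\mathbf D_n$ give a net
$$\deg(\Sigma')=D_{1,\Sigma'}\cdots D_{n,\Sigma'},\qquad \Sigma'\in R(\Sigma).\tag{1.1}$$
A toric $b$-divisor $\mathbf D$ is *integrable* if the net $D_{\Sigma'}^n$ has a finite limit. We call $\mathbf D$ *concave* if it is given by the support function of a compact convex set. In [Bot], $\mathbf D$ is called *nef* if its incarnations are nef on a cofinal set of fans, and this implies concavity. Theorem 1.2 of [Bot] asserts that for nef $b$-divisors the net (1.1) converges to the mixed volume of the convex sets.

The argument given there applies to the fans on which the incarnations are nef. For surfaces these are all the fans. For $n\ge3$ there are two difficulties. The remaining fans can destroy convergence, so that the theorem does not hold as stated (Example 6.1). Moreover, contrary to [Bot, Proposition 6.1], a concave $b$-divisor may have no nef incarnation on any sufficiently fine smooth fan (Example 6.2).

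Later work takes a different route. Botero and Burgos Gil [BB] in the toroidal case, and Dang and Favre [DF] on projective varieties in characteristic zero, define nef $b$-divisors and their products by approximation with nef Cartier $b$-divisors. See also [Xia] for the Kähler setting and [Per] for toric compactified divisors. In the toric case this product is the mixed volume. But the approximants need not be incarnations, so these results do not describe the net (1.1). Our aim is to describe it.

The article is organized as follows. Section 2 collects notation and two blow-up formulas. In Section 3 we answer, for all $n\geq 3$, the question of necessary and sufficient conditions for integrability, which [Bot] settles for surfaces. No positivity or continuity is assumed.

**Theorem 1.1.** *Let $n\ge3$, let $\mathbf D$ be any toric $b$-divisor and let $\Sigma_0\in R(\Sigma)$. The numbers $D^n_{\Sigma'}$, $\Sigma'\ge\Sigma_0$, are bounded if and only if $\mathbf D$ is Cartier and determined on $\Sigma_0$. In particular, $\mathbf D$ is integrable if and only if it is Cartier.*

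In Section 4 we construct good smooth models of threefolds, and in Section 5 we prove the main result. A *cluster value* of (1.1) is a limit along a cofinal increasing sequence in $R(\Sigma)$.

**Theorem 1.2.** *Let $\mathbf D_1,\dots,\mathbf D_n$ be the toric $b$-divisors of arbitrary non-empty compact convex sets $\Delta_1,\dots,\Delta_n$. There is a cofinal sequence $\Sigma_1\le\Sigma_2\le\cdots$ of smooth fans such that*
$$\lim_{j\to\infty}D_{1,\Sigma_j}\cdots D_{n,\Sigma_j}=\operatorname{MV}(\Delta_1,\dots,\Delta_n).$$
*More precisely, consider the largest codimension of an orbit closure in $X_{\Sigma'}$ whose blow-up changes $\deg(\Sigma')$, taken to be $0$ if there is none. It has the same value $\kappa$ for all sufficiently fine $\Sigma'$, and the following holds.*

1. *If $\kappa\le2$, the net (1.1) converges to the mixed volume.*
2. *If $\kappa=3$, the net is not eventually bounded, and the mixed volume is a cluster value.*
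3. *If $\kappa\ge4$, every element of $[-\infty,+\infty]$ is a cluster value.*

*For $n=3$, one sequence can be chosen for all triples from a given countable family of convex sets.*

For a single $b$-divisor we obtain the whole set of cluster values.

**Theorem 1.3.** *Let $\mathbf D$ be concave, with convex set $\Delta$, and not Cartier. The set of cluster values of $D^n_{\Sigma'}$ is $[-\infty,3!\operatorname{vol}(\Delta)]$ if $n=3$, and $[-\infty,+\infty]$ if $n\ge4$.*

The divergence is analogous to Schwarz's lantern in the theory of surface area. The models of Section 4 come from Fine interiors [Bat], which in the plane are the tropical wave fronts of Kalinin, Mikhalkin and Shkolnikov (see [MS]). We combine them with Reid's Riemann–Roch formula [Rei], Danilov's resolution [Dan], and a flipping argument modelled on Rippa's theorem on Delaunay triangulations [Rip]. When $\kappa\ge4$, the sequence in Theorem 1.2 is obtained by cancellation, and we do not claim that one sequence serves several tuples.

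## 2. Notation and basic facts

We use the toric notation of [CLS]. The lattice is $N$, its dual is $M$, and generators of a cone are always primitive. The barycenter $v_\tau$ of a smooth cone $\tau$ is the sum of its generators. To *subdivide $\tau$* means to take the star subdivision at $v_\tau$, that is, to blow up $V(\tau)$. The mixed volume is normalized by $\operatorname{MV}(\Delta,\dots,\Delta)=n!\operatorname{vol}(\Delta)$.

A toric $b$-divisor $\mathbf D$ is the same as a conical function $\phi\colon N_{\mathbb Q}\to\mathbb R$; we allow real coefficients. For a complete simplicial rational fan $\Pi$, let $\phi_\Pi$ be the function that is linear on the cones of $\Pi$ and agrees with $\phi$ on its rays. It is the support function of $D_\Pi=-\sum_v\phi(v)D_v$. Adding a linear function to $\phi$ changes no intersection number. The *defect* of a smooth cone $\tau$ with generators $v_l$ is
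$$\mu(\tau)=\phi(v_\tau)-\sum_l\phi(v_l).$$
We write $\mu_i$ for the defect with respect to $\phi_i$.

**Lemma 2.1.** *Let $n\ge3$ and $\Sigma'\in R(\Sigma)$.*

1. *Subdividing a maximal cone $\sigma$ changes $\deg(\Sigma')$ by $-\prod_i\mu_i(\sigma)$.*
2. *Let $\tau=\operatorname{cone}(v_1,\dots,v_{n-1})$ be a wall whose adjacent cones have the further generators $u,u'$, and write $u+u'=\sum a_lv_l$. Subdividing $\tau$ changes $\deg(\Sigma')$ by*
$$-\sum_id_i\prod_{j\ne i}\mu_j(\tau)-\Big(\sum_la_l\Big)\prod_i\mu_i(\tau),\qquad d_i=\sum_la_l\phi_i(v_l)-\phi_i(u)-\phi_i(u').$$

*Proof.* The new incarnations are $\pi^*D_i-\mu_iE$. For a point, $(-E)^n=-1$. For the curve $C=V(\tau)$ we have $(-E)^{n-1}\pi^*D_i=-D_i\cdot C=-d_i$ and $(-E)^n=\deg N_C=-\sum a_l$. All other terms involving $E$ vanish. ∎

**Lemma 2.2.** *Let $\Pi$ be a smooth fan, not necessarily complete, each of whose cones lies in a cone of $\Sigma'\in R(\Sigma)$. Then $\Pi$ is a subfan of some $\Sigma''\ge\Sigma'$.*

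*Proof.* Embed $\Pi$ in a complete rational fan [EI] and take the common refinement with $\Sigma'$. Resolve it without subdividing any smooth cone [CLS, Theorem 11.1.9]. ∎

Suppose now that $\phi(v)=\min_{q\in\Delta}\langle q,v\rangle$ is concave. Then $\phi_\Pi\le\phi$. Also $\mu(\tau)\ge0$, with equality exactly when $\phi$ is linear on $\tau$. For $q\in M_{\mathbb R}$ put
$$g_q(v)=\langle q,v\rangle-\phi(v).$$
This function is convex, and it is non-negative if and only if $q\in\Delta$. In that case $\mu(\tau)\le\sum_lg_q(v_l)$.

Let $\Delta^a$ be the face of $\Delta$ on which $a\in N_{\mathbb R}$ is minimal. We use the following standard facts.

* **(C1)** $\phi$ is linear on the segment $[a,b]$ if and only if $\Delta^a\cap\Delta^b\ne\emptyset$. This is a closed condition on $(a,b)$.
* **(C2)** As $a'\to a$, the faces $\Delta^{a'}$ accumulate only in $\Delta^a$. As $\varepsilon\downarrow0$, the faces $\Delta^{a+\varepsilon b}$ accumulate only in $(\Delta^a)^b$.
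* **(C3)** $\phi(\ell a+b)-\ell\phi(a)\to\min_{q\in\Delta^a}\langle q,b\rangle$ as $\ell\to\infty$.

If $\operatorname{cone}(\tau,u)$ is smooth of dimension $\dim\tau+1$, then concavity and (C3) give
$$\mu\big(\operatorname{cone}(\tau,u+\ell v_\tau)\big)\ \searrow\ \mu(\tau)\qquad(\ell\to\infty).\tag{2.1}$$
Each of these cones appears when the preceding one is subdivided.

## 3. Integrability of toric $b$-divisors

In this section we prove Theorem 1.1. If $\mathbf D$ is determined on $\Sigma_0$, the degrees are constant. Conversely, assume that they are bounded on the refinements of $\Sigma_0$. All fans in this section are such refinements.

**Lemma 3.1.** *Every wall has defect zero.*

*Proof.* Suppose that a wall $\tau$, with adjacent generators $u,u'$, has $\mu(\tau)\ne0$. Call *descendants* the cones obtained from $\tau$ by repeatedly subdividing $(n-1)$-dimensional cones, including $\tau$ itself. A descendant $\tau'$ with generators $v'_l$ is a wall with adjacent generators $u,u'$. Let $\lambda_{\tau'}$ be the linear form on the span of $\tau$ with
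$$\lambda_{\tau'}(v_l')=\phi(v_l')+\mu(\tau')/n.$$

Subdividing $\operatorname{cone}(u,v_l')$ replaces $u$ by $u+v'_l$. So we can replace $u$ by $u+z$ for any $z\in\tau'\cap N$. By Lemma 2.1, subdividing $\tau'$ then changes the degree by
$$-n\,\mu(\tau')^{n-1}\big(\lambda_{\tau'}(u+u'+z)-\phi(u+z)-\phi(u')\big).$$
Hence $\phi(u+z)-\lambda_{\tau'}(z)$ is bounded on $\tau'\cap N$ whenever $\mu(\tau')\neq0$.

Add a linear function to $\phi$ so that $\lambda_\tau=0$. Then $\phi$ takes the value $c=-\mu(\tau)/n\ne0$ on the generators of $\tau$, and $\phi(u+z)$ is bounded on $\tau\cap N$. It follows that $\lambda_{\tau'}=0$ for every descendant with non-zero defect. Put $s(\tau')=\sum_l\phi(v_l')$. Each descendant therefore satisfies one of the following:

* $\phi(v_{\tau'})=s(\tau')$;
* all $\phi(v'_l)$ equal the same number $c'\ne0$, and $\phi(v_{\tau'})=-c'$.

By induction, all these values lie in $c\mathbb Z$.

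If $s(\tau')\ne0$, then $\phi(v_{\tau'})\neq0$. So each of the $n-1\ge2$ cones $\tau''$ obtained by subdividing $\tau'$ has a generator at which $\phi\ne0$. If $s(\tau'')=0$, then $\phi(v_{\tau''})=0$, and after subdividing $\tau''$ the cone omitting that generator has $s\ne0$. Thus we can subdivide $\tau$ so that arbitrarily many descendants $\tau'$ have $|s(\tau')|\ge|c|$.

For such a $\tau'$, the defects
$$\mu\big(\operatorname{cone}(\tau',u+\ell v_{\tau'})\big)=\phi(u+(\ell+1)v_{\tau'})-\phi(u+\ell v_{\tau'})-s(\tau')$$
have averages tending to $-s(\tau')$. One of them therefore has absolute value at least $|c|/2$. The corresponding cone is reached by subdivisions inside $\operatorname{cone}(\tau',u)$ which affect no other maximal cone.

We obtain fans with arbitrarily many maximal cones whose defects have the same sign and absolute value at least $|c|/2$. Subdividing all of them changes the degree by an arbitrarily large amount. This is a contradiction. ∎

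*Proof of Theorem 1.1.* Let $\sigma=\operatorname{cone}(v_1,\dots,v_n)$ be a maximal cone. After subdividing $\operatorname{cone}(v_1,v_2)$, the cone generated by $v_1+v_2,v_3,\dots,v_n$ is a wall. Its defect is zero, which says that $\mu(\sigma)=\mu(\operatorname{cone}(v_1,v_2))$.

Adjacent maximal cones share a two-dimensional face, since $n\geq3$. So all maximal cones and all two-dimensional cones of a fan have the same defect $\mu_0$. This number is unchanged when we subdivide a cone, because some two-dimensional cone survives. Forming $v_1+\dots+v_n$ by adding one generator at a time gives $\mu_0=(n-1)\mu_0$. Hence $\mu_0=0$ in every fan.

By the subtractive Euclidean algorithm, every primitive vector becomes a generator after finitely many subdivisions of two-dimensional cones, starting from $\Sigma_0$. None of these changes the interpolating function. Thus $\phi=\phi_{\Sigma_0}$. ∎

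## 4. The case $n=3$

In this section $N=\mathbb Z^3$. We first prove an upper bound that holds on all fans. We then construct smooth fans on which it is asymptotically attained.

The mixed volume extends to a trilinear form $(f_1f_2f_3)$ on differences of concave conical functions. For functions that are piecewise linear on a complete simplicial rational fan $\Pi$, it is the intersection number. We have
$$(f_1f_2f_3)=-\int_{S^2}f_3\,dS(f_1,f_2),$$
where $S$ is the bilinear extension of the suitably normalized mixed area measure [Sch, §5.1]. For concave $f_1,f_2$, its mass is bounded in terms of their suprema on $S^2$. If $f_1,f_2$ are piecewise linear on $\Pi$, it is supported on the rays of $\Pi$, by the projection formula.

Fix concave conical functions $\phi_1,\dots,\phi_h$ with sum $\phi$ and linear span $W$. Call $\chi\in W$ *positive* if it is a combination of the $\phi_i$ with strictly positive coefficients. Put $\delta(\Pi)=\max_{S^2}(\phi-\phi_\Pi)$. This tends to $0$ with the mesh of $\Pi$.

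### An upper bound

**Lemma 4.1.** *Let $\chi,f\in W$ with $\chi$ positive. There is a constant $C$ such that*
$$(\chi_\Pi f_\Pi^2)\le(\chi f^2)+C\delta(\Pi)$$
*for all complete simplicial rational fans $\Pi$ with $\delta(\Pi)\le1$.*

*Proof.* Consider a wall with relation $cu+c'u'=a_1v_1+a_2v_2$, where $c,c'>0$. Put
$$\beta(f)=cf(u)+c'f(u')-a_1f(v_1)-a_2f(v_2).$$
Suppose that $\chi_\Pi$ is not concave across this wall, that is, $\beta(\chi)>0$. Since $\chi$ is superadditive, this forces $a_1,a_2>0$. We may therefore replace the wall $\operatorname{cone}(v_1,v_2)$ by $\operatorname{cone}(u,u')$. This flip increases $\chi_\Pi$.

If $\beta(f_1)=0$, we may assume that $f_1$ vanishes at the four vectors. Its divisor then misses the flipped curves, and the flip does not change $(f_{1,\Pi}f_{2,\Pi}f_{3,\Pi})$. So in general the change is a constant times $\beta(f_1)\beta(f_2)\beta(f_3)$. Testing on $D_u,D_{u'},D_{v_1}$ shows that the constant is positive. Thus the flip does not decrease $(\chi_\Pi f_\Pi^2)$.

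There are finitely many fans with given rays. So after finitely many flips we reach a fan $\Pi'$ for which $\chi_{\Pi'}$ is concave, and
$$(\chi_\Pi f_\Pi^2)\le(\chi_{\Pi'}f_{\Pi'}^2)=(\chi_{\Pi'}f_{\Pi'}f).$$
Since $\chi$ is positive, $|f-f_{\Pi'}|$ is at most a constant times $\chi-\chi_{\Pi'}\le\chi-\chi_\Pi$, which is $O(\delta(\Pi))$ on $S^2$. The measures $S(\chi_{\Pi'},f)$ and $S(f,f)$ have bounded total variation. Replacing first $f_{\Pi'}$ by $f$ and then $\chi_{\Pi'}$ by $\chi$ therefore costs $O(\delta(\Pi))$. ∎

**Corollary 4.2.** *Suppose that $\delta(\Pi_j)\to0$ and $(\phi_{\Pi_j}^3)\to(\phi^3)$. Then $(f_{1,\Pi_j}f_{2,\Pi_j}f_{3,\Pi_j})\to(f_1f_2f_3)$ for all $f_1,f_2,f_3\in W$.*

*Proof.* Let $T_j$ be the difference of the two sides, a symmetric trilinear form on $W$. If $T_j\not\to0$, pass to a subsequence on which $\|T_j\|$ is bounded away from $0$ and $T_j/\|T_j\|\to T\ne0$. Then $T(\phi,\phi,\phi)=0$, and $T(\chi,\cdot,\cdot)$ is negative semidefinite for positive $\chi$.

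An isotropic vector of a semidefinite form lies in its kernel. So $T(\phi,\phi,\cdot)=0$, and then $T(\chi,\phi,\cdot)=0$ for all positive $\chi$. Hence $T(\phi,\cdot,\cdot)=0$. Now $T(\phi\pm\varepsilon f,f,f)\le0$ gives $T(f,f,f)=0$ for all $f$, a contradiction. ∎

### Construction of smooth models

We only need a symmetric situation, which will arise by reflecting a smooth cone in its facets. Let $\Delta$ be the convex set of $\phi$.

**Proposition 4.3.** *Assume that each $\phi_i$ is even in each coordinate and that $\phi_h=-\|\cdot\|_1$. There are smooth complete fans $\widehat\Pi_t$, $0<t<1$, with the following properties.*

1. *$\widehat\Pi_t$ refines the fan of orthants and is invariant under sign changes. Its restriction to a coordinate plane depends only on $t$ and on the restriction of $\phi$ to that plane.*
2. *For each maximal cone there is an $x\in\Delta$ such that $g_x\le2t$ on its generators. In particular, $\delta(\widehat\Pi_t)=O(t)$.*
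3. *Along some sequence $t\to0$ we have $(f_{1,\widehat\Pi_t}f_{2,\widehat\Pi_t}f_{3,\widehat\Pi_t})\to(f_1f_2f_3)$ for all $f_1,f_2,f_3\in W$. One sequence can be chosen for finitely many collections $(\phi_i)$.*

*Proof.* **Step 1: shrinking $\Delta$.** Put
$$\Delta(t)=\{x\in M_{\mathbb R}\mid g_x(v)\ge t\ \text{ for all }v\in N\setminus\{0\}\}.$$
This compact convex subset of $\Delta$ contains every point at distance at least $t$ from the complement of $\Delta$. Since $\Delta\supseteq[-1,1]^3$, it is three-dimensional, and $G(t)=6\operatorname{vol}\Delta(t)$ tends to $(\phi^3)$ as $t\to0$.

If $x\in\partial\Delta$, then $g_x$ vanishes on a ray. There are non-zero lattice points arbitrarily close to that ray, so $x\notin\Delta(t)$. Hence, given $t_1>0$, there is a $c>0$ such that $g_x(v)\ge c|v|$ for all $x$ in a neighbourhood of $\Delta(t_1)$. It follows that one finite set of inequalities defines all $\Delta(t)$ with $t_1\le t<1$. So these sets are polytopes and vary continuously with $t$.

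**Step 2: terminal models.** Call $v\in N$ *tight* at $x\in\Delta(t)$ if $g_x(v)=t$. The tight vectors at a vertex $x$ generate its normal cone. If $v$ is tight and $v_l\ne0$, then $x_lv_l<0$. Otherwise, replacing $v_l$ by $0$ would lower $g_x(v)$ by at least $1>t$. So every normal cone lies in an orthant.

Let $Q_x$ be the convex hull of $0$ and the tight vectors at $x$. By convexity of $g_x$, every non-zero lattice point of $Q_x$ is tight and lies on a facet not containing $0$. Subdivide each normal cone into the cones over these facets. The subdivisions agree on common faces, because a vector normal to an edge is tight at both of its ends or at neither.

Now take successive star subdivisions at all tight vectors, following a fixed order on the triples $(|v_1|,|v_2|,|v_3|)$. We obtain a projective simplicial fan $\Pi_t$ that is invariant under sign changes. For each maximal cone, the tetrahedron spanned by $0$ and the generators has no further lattice points. Thus $Y_t=X_{\Pi_t}$ has terminal quotient singularities and is smooth away from the fixed points.

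If $v=\sum c_lv_l$ lies in a cone whose generators are tight at $x$, then $\phi(v)-\phi_{\Pi_t}(v)\le t\sum c_l\le t\|v\|_1$. So $\delta(\Pi_t)=O(t)$.

Consider the plane $v_3=0$. By symmetry and convexity, a vector in it which is tight somewhere is tight at a point with $x_3=0$. At such a point, the inequalities with $v_3\neq0$ follow from the others. So the rays of $\Pi_t$ in this plane depend only on $t$ and the restriction of $\phi$.

**Step 3: choice of $t$.** Outside a locally finite set of break points, $\Pi_t$ is locally constant in $t$. Let $D=D_{\Pi_t}$ be the divisor of $\phi$ and let $K$ be the canonical divisor of $Y_t$. Then $P=D+tK$ is nef with polytope $\Delta(t)$. By continuity, this remains true at a break point for each of the two adjacent fans.

Let $c_2=\sum_{\tau\in\Pi_t(2)}V(\tau)$. This is the push-forward of the second Chern class of a toric resolution which is an isomorphism away from the fixed points. Let $r_\sigma$ be the multiplicity of a maximal cone $\sigma$. Since $\chi(\mathcal O_{Y_t})=1$, Reid's formula [Rei, §10] reads
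$$K\cdot c_2=b(t)-24,\qquad\text{where }\ b(t)=\sum_\sigma\Big(r_\sigma-\frac1{r_\sigma}\Big).$$

Put $d(t)=D^3$ and $\Theta(t)=P\cdot(K^2+c_2)$. Between break points we have $G=P^3$, $G'=3P^2K$ and $G''=6PK^2$. Therefore
$$d=G-tG'+\tfrac12t^2G''-t^3K^3,\qquad \Theta=\tfrac16G''+P\cdot c_2,\qquad\Theta'=K^3+b-24.\tag{4.1}$$

The function $-G'/6$ is the sum of the lattice areas of the facets of $\Delta(t)$. So $G'$ has equal one-sided limits at the break points. It is bounded, because lattice area is at most Euclidean area.

The function $\Theta$ is continuous at the break points as well. Indeed, there both adjacent models map to the toric variety $Z$ of the normal fan of $\Delta(t)$, and $P$ is pulled back from an $\mathbb R$-Cartier divisor on $Z$. For a Cartier divisor $H$ on $Z$, Riemann–Roch on a resolution identifies $\frac1{12}H\cdot(K^2+c_2)$ with the coefficient of $m$ in $\chi(Z,mH)$. Here we use that the exceptional divisors over $Y_t$ map to points. So this number is the same on both models, and the equality extends linearly to $P$.

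Consider the continuous function $\Psi=t^2\Theta-\frac56tG'+\frac{11}6G$. By (4.1),
$$t\Psi'=G-d+t^3b+2t^2P\cdot c_2-24t^3 .$$
Note that $P\cdot c_2\ge0$. Suppose that $(\phi^3)-d+t^3b\ge\varepsilon>0$ for all small $t$ other than break points. Then $t\Psi'\ge\varepsilon/2$ near $0$, so $\Psi\to-\infty$ as $t\to0$. Hence $t^2G''\le6t^2\Theta\to-\infty$, which contradicts the boundedness of $G'$.

On the other hand, $(\phi^3)-d\ge-O(t)$ by Lemma 4.1. Consequently there is a sequence $t\to0$ along which
$$d(t)\to(\phi^3)\qquad\text{and}\qquad t^3b(t)\to0.\tag{4.2}$$
For finitely many collections, apply the same argument to the sum of the functions $\Psi$. By Corollary 4.2, property (3) holds for the fans $\Pi_t$.

**Step 4: resolution.** Let $\sigma\in\Pi_t(3)$ have multiplicity $r>1$ and generators tight at $x$. By White's theorem [Whi], a lattice tetrahedron with no further lattice points has two opposite edges in consecutive lattice planes. So we can name the generators $w,z_0,z_r$ in such a way that some $m\in M$ has $m(w)=0$ and $m(z_0)=m(z_r)=1$.

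For $0\le i\le r$ there is a unique lattice point
$$z_i=y_iw+(1-\tfrac ir)z_0+\tfrac irz_r,\qquad0\le y_i<1.$$
Since $z_r-z_0$ is primitive, $y_1,\dots,y_{r-1}$ are distinct and non-zero. The numbers $g_i=g_x(z_i)$ lie in $[t,2t]$.

Starting from $\sigma$, star subdivide each cone $\operatorname{cone}(w,z_i,z_l)$ with $l-i>1$ at the point $z_j$, $i<j<l$, with smallest $y_j$. Inductively $y_j>y_i,y_l$. The triangle $z_iz_jz_l$ contains no other lattice point, so it spans a smooth cone. Since $\operatorname{cone}(w,z_i,z_l)$ has multiplicity $l-i$, we get
$$z_j=\frac{w+qz_i+pz_l}{p+q},\qquad p=j-i,\quad q=l-j.$$
After $r-1$ steps, $\sigma$ is resolved and its boundary is unchanged. We do this in the positive orthant and reflect. This defines $\widehat\Pi_t$, which satisfies (1) and (2).

The exceptional divisor of the step above has $E^3=(p+q)^2/(pq)$. This follows by expanding the vanishing product of the three strict transforms. The step changes a triple product by $-\nu(f_1)\nu(f_2)\nu(f_3)E^3$, where $\nu(f)$ is $f(z_j)$ minus the previously interpolated value. For $f\in W$, $|\nu(f)|$ is at most a constant times
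$$\nu=\nu(\phi)=g_i-g_j+\frac{t+p(g_l-g_i)}{p+q}\ \in\ [0,t].$$

We claim that $\sum\nu E^3\le16t(r-1)$, where the sum runs over the steps in $\sigma$. A step with $p=q$ contributes at most $4t$. If $q>p$, then
$$\nu E^3\le4\tfrac qp\max(g_i-g_j,0)+8t .$$
In this case the next step in $\operatorname{cone}(w,z_j,z_l)$ takes place at
$$2z_j-z_i=\frac{w+(q-p)z_j+pz_l}{q}.$$
Indeed, $z_l-z_j$ is primitive, so this is the only lattice point of that cone with $m=1$ and $w$-coefficient $1/q$.

The steps with $q>p$ therefore split into maximal runs with parameters $(p,q),(p,q-p),\dots$, whose points form arithmetic progressions. In a run of length $L$, all ratios $q/p$ are at most $L+1\le2L$. Since $g_x$ is convex, the terms $\max(g_i-g_j,0)$ of the run add up to at most $t$. So the run contributes at most $16Lt$. The case $p>q$ is symmetric, and the claim follows.

Thus passing from $\Pi_t$ to $\widehat\Pi_t$ changes each triple product by $O(t^3b(t))$. Now (4.2) gives (3). ∎

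## 5. Mixed degrees in arbitrary dimension

In this section $\phi_1,\dots,\phi_n$ are the support functions of $\Delta_1,\dots,\Delta_n$. We first localize the mixed degree on the cones of a fixed fan. We then treat small and large values of $\kappa$ separately.

### Localization

We recall the description of toric intersection theory by piecewise polynomials [Bri]; see also [Bot2]. For a smooth cone $\sigma$, let $e_\sigma$ be the product of the coordinates on its span that are dual to its generators. Let $f_\sigma$ be the linear form on this span which agrees with $f$ on the generators. On a smooth complete fan,
$$\deg(\Sigma')=\sum_{\sigma\in\Sigma'(n)}\frac{\prod_i(-\phi_{i,\sigma})}{e_\sigma}.\tag{5.1}$$

Fix $\Sigma_0\le\Sigma'$ and put $f_i=\phi_i-(\phi_i)_{\Sigma_0}$. On each cone of $\Sigma_0$, the function $f_i$ is concave and vanishes on the rays. For $I\subseteq\{1,\dots,n\}$ and $\rho\in\Sigma_0$, the expression
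$$Q_{I,\rho}=e_\rho\sum_{\substack{\sigma\in\Sigma',\ \sigma\subseteq\rho\\ \dim\sigma=\dim\rho}}\frac{\prod_{i\in I}(-f_{i,\sigma})}{e_\sigma}$$
is a homogeneous polynomial of degree $|I|$ in the coordinates $x_v$ of $\rho$. These polynomials are compatible with restriction to faces. With $x_v$ standing for $D_v$, they represent the push-forward of $\prod_{i\in I}(D_{i,\Sigma'}-\pi^*D_{i,\Sigma_0})$.

Let $c_{I,\alpha}$ be the coefficient of the monomial $x^\alpha$. Write $D^\alpha=\prod_vD_v^{\alpha_v}$ and $D_{I^c}=\prod_{i\notin I}D_{i,\Sigma_0}$. The projection formula gives
$$\deg(\Sigma')=\sum_I\sum_{|\alpha|=|I|}c_{I,\alpha}\ D_{I^c}\cdot D^\alpha.\tag{5.2}$$
The *support* of $\alpha$ is the cone of $\Sigma_0$ generated by the $v$ with $\alpha_v>0$. The number $c_{I,\alpha}$ depends only on the subdivision of this cone. It vanishes if some $\phi_i$, $i\in I$, is linear there.

**Definition 5.1.** A pair $(I,\rho)$ with $\rho\in\Sigma_0$ and $|I|=\dim\rho>0$ is *active* if no $\phi_i$, $i\in I$, is linear on $\rho$, and its *weight* $\gamma=D_{I^c}\cdot V(\rho)$ is non-zero. We let $\kappa(\Sigma_0)$ be the largest value of $|I|$ for an active pair, or $0$ if there is none.

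**Lemma 5.2.** *Let $k=\kappa(\Sigma_0)$ and $\Sigma'\ge\Sigma_0$.*

1. *The terms of (5.2) with $|I|>k$ vanish.*
2. *If $(I,\rho)$ is active and $|I|=k$, then $\phi_j$ is linear on $\rho$ for all $j\notin I$.*
3. *Let $\omega\in\Sigma'$, and assume that the smallest cone $\rho\in\Sigma_0$ containing it has dimension at least $k$. Subdividing $\omega$ leaves the degree unchanged unless $\rho$ belongs to an active pair $(I,\rho)$, in which case $\dim\rho=k$. The change is then $\gamma$ times the corresponding change of the $k$-fold intersection number of the $\phi_i$, $i\in I$, on the span of $\rho$.*
4. *$\kappa(\Sigma')\le k$. If $\kappa(\Sigma')=k>0$, there are an active pair $(I,\rho)$ with $|I|=k$ and a cone $\omega\in\Sigma'(k)$ contained in $\rho$ on which no $\phi_i$, $i\in I$, is linear.*

*Proof.* (1) The class $D^\alpha$ is a combination of classes $V(\rho)$, where $\rho$ has dimension $|I|$ and contains the support of $\alpha$. If $c_{I,\alpha}\ne0$, no $\phi_i$ with $i\in I$ is linear on such a $\rho$. So $D_{I^c}\cdot V(\rho)=0$.

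(2) The class $D_{j,\Sigma_0}\cdot V(\rho)$ is a combination of classes $V(\rho')$ with $\rho'\supset\rho$ of dimension $k+1$. If $\phi_j$ were not linear on $\rho$, all pairs $(I\cup\{j\},\rho')$ would have weight zero, by maximality of $k$. This would give $\gamma=0$.

(3) Only coefficients whose support contains $\rho$ can change. By (1) and (2), the only one that matters is the coefficient of $e_\rho$ in $Q_{I,\rho}$, for the unique $I$ making $(I,\rho)$ active. Its change equals the change of $Q_{I,\rho}/e_\rho$. Now apply (5.1) to a smooth complete fan in the span of $\rho$ that extends the subdivision of $\rho$.

(4) Let $(I',\omega)$ be an active pair of $\Sigma'$ of maximal size, and suppose that $\dim\omega\ge k$. By (3) applied to $\Sigma'$, subdividing $\omega$ changes the degree by a non-zero multiple of $\prod_{i\in I'}\mu_i(\omega)>0$. The claim follows by applying (3) to $\Sigma_0$. ∎

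Thus $\kappa(\Sigma')$ is eventually constant. By (3), its eventual value is the integer $\kappa$ of Theorem 1.2.

### The case $\kappa\le3$

**Proposition 5.3.** *If $\kappa\le3$, the mixed volume is a cluster value of (1.1). If $\kappa\le2$, it is the limit.*

*Proof.* Let $\Sigma_0$ be any fan with $\kappa(\Sigma_0)=\kappa$. Apart from the constant term $I=\emptyset$, formula (5.2) only involves coefficients with $|I|\le3$ and support $\rho$ of dimension $2$ or $3$.

*Supports of dimension two.* Let $f$ be concave and piecewise linear on a smooth subdivision of $\rho=\mathbb R^2_{\ge0}$, and zero on the axes. Put
$$\Omega(f)=\{p\in\mathbb R^2_{\ge0}\mid\langle p,v\rangle<f(v)\text{ for some }v\in\rho\}.$$
By Brion's formula, the integral of $e^{-\langle p,x\rangle}$ over the polyhedron $\mathbb R^2_{\ge0}\setminus\Omega(f)$ is $\sum_\sigma e^{-f_\sigma}/e_\sigma$. Comparing homogeneous parts gives
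$$\sum_\sigma\frac{f_\sigma^{\,l}}{e_\sigma}=-l(l-1)\int_{\Omega(f)}\langle p,x\rangle^{l-2}dp\qquad(l\ge2).$$
If $f$ is a sum of some of the $f_i$, then $\Omega(f)$ is bounded, because $f$ is Lipschitz.

By dominated convergence and polarization, the coefficients with support $\rho$ therefore tend to fixed limits $c^\infty_{I,\alpha}$ whenever the $f_i|_\rho$ are approximated pointwise from below by such piecewise linear functions. This applies to the interpolants on finer and finer subdivisions, which are concave because $\dim\rho=2$. In particular, the net converges if $\kappa\le2$.

*Supports of dimension three.* Identify $\rho$ with $\mathbb R^3_{\ge0}$ and put $\tilde f_i(x)=f_i(|x_1|,|x_2|,|x_3|)$. For large $B$, the function $f_i-B(x_1+x_2+x_3)$ is concave and decreasing in each variable. So $\tilde f_i-B\|\cdot\|_1$ is concave. We use the same $B$ for all $\rho$.

Reflecting a subdivision of $\rho$ gives a complete fan $\Pi$. Summing $Q_{I,\rho}/e_\rho$ over the eight orthants kills all monomials of $Q_{I,\rho}$ except $x_1x_2x_3$. So by (5.1), the coefficient with support $\rho$ is $\frac18\big(\prod_{i\in I}\tilde f_{i,\Pi}\big)$. We set
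$$c^\infty_{I,\alpha}=\tfrac18\Big(\prod_{i\in I}\tilde f_i\Big).$$

Apply Proposition 4.3, simultaneously for all $\rho\in\Sigma_0(3)$, to the functions $\tilde f_i-B\|\cdot\|_1$ together with $-\|\cdot\|_1$. The resulting subdivisions agree on common faces. Extend them successively to the cones of dimension $4,\dots,n$ by joining the subdivided boundary to the barycenter. The barycenter has lattice height one over each facet, so the result is smooth. We obtain a sequence of fans $\Sigma'\ge\Sigma_0$ whose degrees tend to
$$\sum_{|I|\le3}\sum_\alpha c^\infty_{I,\alpha}\,D_{I^c}\cdot D^\alpha.\tag{5.3}$$

*Identification of the limit.* Let $\Sigma_j\ge\Sigma_0$ be a cofinal sequence. Let $\phi_i^{(j)}$ be the concave support function of the polytope of $D_{i,\Sigma_j}$. Then
$$(\phi_i)_{\Sigma_j}\le\phi_i^{(j)}\le\phi_i.$$
These functions are uniformly Lipschitz and converge to $\phi_i$. They agree with $\phi_i$ on every cone of $\Sigma_0$ on which $\phi_i$ is linear. So they have the same incarnations on $\Sigma_0$ and no new active pairs.

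Apply (5.2) to them, on a fan where they are piecewise linear. The left side is the mixed volume of the polytopes, which tends to $\operatorname{MV}(\Delta_1,\dots,\Delta_n)$. The coefficients on the right tend to $c^\infty_{I,\alpha}$. For supports of dimension two this was shown above. For supports of dimension three it follows from the continuity of mixed volumes, after increasing $B$.

Hence (5.3) is the mixed volume. Since $\Sigma_0$ can be taken arbitrarily fine, the proposition follows. ∎

### Cones on which no factor is linear

Assume now that $\kappa=k\ge3$. Choose a cofinal sequence $\Sigma_0\le\Sigma_1\le\cdots$ with $\kappa(\Sigma_0)=k$. By Lemma 5.2(4) and König's lemma, there are an active pair $(I,\rho)$ and cones
$$\rho=\omega_0\supseteq\omega_1\supseteq\cdots,\qquad\omega_j\in\Sigma_j(k),$$
such that no $\phi_i$, $i\in I$, is linear on any $\omega_j$. From now on we work in the span $V$ of $\rho$, with the lattice $N\cap V$, and $i$ ranges over $I$.

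A non-zero integral linear form on $V$ has constant sign on $\omega_j$ for large $j$. This defines a total order on the dual lattice. By the classification of such orders [Rob], there are rational subspaces $0=F_0\subsetneq\dots\subsetneq F_r=V$ and vectors $u_1,\dots,u_r$ with the following properties:

* $F_s$ is the smallest rational subspace containing $F_{s-1}$ and $u_s$;
* a form $m$ is positive if and only if the first non-zero number among $m(u_1),\dots,m(u_r)$ is positive.

We call *neighbourhood* a cone $U\subseteq\rho$ cut out by finitely many positive forms. Each $\omega_j$ is a neighbourhood, and each neighbourhood contains some $\omega_j$. The intersection of all neighbourhoods is $\mathbb R_{\ge0}u_1$.

Let $U_s\subseteq U\cap F_s$ be the set where all those defining forms that do not vanish on $F_s$ are strictly positive. Thus $U_0=\{0\}$. If $a_0\in U_{s-1}$, and the direction of $w\in F_s$ modulo $F_{s-1}$ is close to that of $u_s$, then
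$$a_0+\varepsilon w\in U_s\quad\text{for all small }\varepsilon>0.\tag{5.4}$$
So $U_s$ is non-empty and is the interior of $U\cap F_s$ in $F_s$.

The *level* of $\phi_i$ is the least $s$ such that there is no neighbourhood $U$ for which $\phi_i$ is linear on $U\cap F_s$. From now on we only consider neighbourhoods so small that each $\phi_i$ of level $s$ is linear on $U\cap F_{s-1}$.

**Lemma 5.4.** *Let $a_0,b_0\in U_{s-1}$ and $\eta>0$. There is a lattice vector*
$$w=\lambda u_s-e+z\in F_s,\qquad\lambda>0,\quad|e|<\eta,\quad z\in F_{s-1},$$
*which is primitive modulo $F_{s-1}$, has $|z|$ bounded independently of $\eta$, and has the following property. Choose first $\ell$ large, then $\theta>0$ small, and then $\varepsilon>0$ small. Then the points*
$$a=a_0+\varepsilon(u_s+\theta e),\qquad b=\ell b_0+w$$
*lie in $U_s$, and no $\phi_i$ of level $s$ is linear on $[a,b]$.*

*Proof.* Write $F=F_{s-1}$ and $u=u_s$, and denote classes modulo $F$ by a bar. Fix a function $\phi_i$ of level $s$, normalized to vanish on $U\cap F$. Let $\Delta\subseteq F_s^*$ be the convex set of its restriction to $F_s$. For every $x\in U_{s-1}$ we have $\Delta^x=\Delta\cap F^\perp$. Put $A=(\Delta\cap F^\perp)^u$. By (C2), the face $\Delta^a$ lies in any prescribed neighbourhood of $A^e$ if $\theta$, and then $\varepsilon$, are small enough.

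*Case 1: $A$ is not a point.* We require that $\bar e$ is not constant on $A$. On $A$, the linear function $b$ equals $-e$ up to a constant. So $\Delta^b$ misses $A^e$, and hence misses $\Delta^a$. We conclude by (C1).

In the remaining cases $A=\{q\}$. The set $L=\{v\in F_s\mid\phi_i(v)=\langle q,v\rangle\}$ is a closed convex cone containing $U\cap F$. Let $\bar L$ be its image in $F_s/F$.

The vector $\bar u$ is not interior to $\bar L$. Otherwise $L$ is full-dimensional and contains finitely many rational vectors whose images span a cone with $\bar u$ in its interior. Together with $U\cap F$ they generate a rational cone. Each of its facet forms is either non-zero on $F$ and non-negative on $U\cap F$, or zero on $F$ and positive at $u$. So this cone is cut out in $F_s$ by positive forms, contrary to the definition of the level.

*Case 2: $\bar u$ is not in the closure of $\bar L$.* If $\lambda/|e|$ is large, then $\bar w\notin\bar L$. Thus $q\notin\Delta^b$, and $\Delta^b$ misses $\Delta^a$.

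*Case 3: $\bar u$ is a boundary point of $\bar L$.* The convex cone $T=\bar L+\mathbb R\bar u$ lies in a half-space. We require that $-\bar e\notin\partial T$. If $-\bar e\notin T$, then $\bar w\notin\bar L$ and we conclude as in Case 2.

If $-\bar e$ is interior to $T$, then $\bar e\notin T$. So $a\notin L$, that is, $q\notin\Delta^a$. Moreover, $\bar w$ is interior to $\bar L$ for large $\lambda$, locally uniformly in $\bar e$. Choose an interior point $y$ of $L$ with $\bar y=\bar w$. For large $\ell$ we have $b-y\in U\cap F$. So $b$ is interior to $L$ and $\Delta^b=\{q\}$. Again $\Delta^a\cap\Delta^b=\emptyset$.

It remains to choose $w$ for all functions of level $s$ at once. Our requirements exclude finitely many closed nowhere dense cones. Choose a small closed ball avoiding them and consisting of vectors of norm less than $\eta$. The vector $\bar u$ lies in no rational hyperplane. So by Kronecker's theorem there are lattice points $\lambda\bar u-\bar e$ with $\bar e$ in this ball and $\lambda$ arbitrarily large.

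Divide such a point by an integer to make it primitive. This preserves all the conditions obtained. Lift $\bar e$ orthogonally to $F$, and choose $z$ in a fixed fundamental domain of $N\cap F$. Finally, $a,b\in U_s$ by (5.4). ∎

We shall use the following elementary fact. If a saturated sublattice has corank at least two, then the directions of the lattice vectors that are primitive modulo it are dense.

**Lemma 5.5.** *Let $U$ be a neighbourhood.*

1. *There is a smooth two-dimensional cone $\tau$ with generators in $U_r$ such that $u_1\notin\tau$ and $\mu_i(\tau)>0$ for all $i$.*
2. *If $k\ge4$, there are smooth cones $\tau\subseteq U$ of dimension at most three, with $v_\tau\in U_r$, for which $\prod_i\mu_i(\tau)$ is positive and arbitrarily small.*

*Proof.* By induction on $s$, there is a segment in $U_s$ on which no function of level at most $s$ is linear. Indeed, apply Lemma 5.4 to the endpoints $a_0,b_0$ of such a segment in $U_{s-1}$. Since $a$ and $b/\ell$ are close to $a_0$ and $b_0$, the functions of lower level remain non-linear.

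For $s=r$ we get a non-empty open set of pairs $(a,b)$. Since $k\ge3$, it contains, up to scaling, the generators of a smooth cone whose span avoids $u_1$. This proves (1).

For (2), let $s$ be the largest level that occurs. Choose primitive lattice vectors $a_0,b_0\in U_{s-1}$ such that no function of lower level is linear on $[a_0,b_0]$. If $s=1$, take $a_0=0$ and omit $b_0$ below. Apply Lemma 5.4 to the pair $(a_0,a_0)$, with $\eta<1$ and $\ell$ an integer. We obtain $a$ and $b=\ell a_0+w$.

The vectors $b_0,b$ are part of a lattice basis. Since $k\ge4$, there is a lattice vector $a'\in U_r$, with direction as close as we like to that of $a$, such that $\tau=\operatorname{cone}(a',b_0,b)$ is smooth. No $\phi_i$ is linear on $\tau$.

To bound the defects, form $g_q$ with respect to $\phi_i$. For $q$ in the face minimizing $a'$ we have
$$\mu_i(\tau)\le g_q(b_0)+g_q(b).$$
The right side depends only on $q|_{F_s}$. Let $\Delta$ be the convex set of $\phi_i|_{F_s}$. By (C2), up to an error of $\eta$ we may take $q\in(\Delta^{a_0})^{u_s}$. Choose $q'\in(\Delta^{a_0})^w$. By (C3), for large $\ell$,
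$$g_q(b)\le\langle q-q',w\rangle+\eta\le\langle q-q',z-e\rangle+\eta .$$
So every $\mu_i(\tau)$ is bounded independently of $\eta$.

If $\phi_i$ has level $s$, then $q$ and $q'$ agree with $\phi_i$ on $U\cap F_{s-1}$. Hence $g_q(b_0)=0$ and $\langle q-q',z\rangle=0$, which gives $\mu_i(\tau)=O(\eta)$. This proves (2). ∎

### Proofs of the main results

*Proof of Theorem 1.2.* By Proposition 5.3, it remains to prove unboundedness for $\kappa=3$, statement (3), and the last assertion. We keep the notation above and let $\gamma$ be the weight of $(I,\rho)$. Fix $j$ and a neighbourhood $U\subseteq\omega_j$. We construct refinements of $\Sigma_j$.

A smooth cone $\tau\subseteq U$ with $v_\tau\in U_r$ and $\dim\tau<k$ can be *enlarged* to a smooth cone $\operatorname{cone}(\tau,y+\ell v_\tau)\subseteq U$. For large $\ell$ the new cone is arbitrarily close to $\tau$. By (2.1), its defects are at least those of $\tau$ and are arbitrarily close to them.

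*Lowering $\deg/\gamma$.* Let $\sigma'=\operatorname{cone}(\tau',y)\subseteq U$ be smooth of dimension $k$, where $\tau'$ is a facet with all $\mu_i(\tau')>0$. By Lemma 2.2 it belongs to a refinement of $\Sigma_j$. Subdivide successively the cones $\operatorname{cone}(\tau',y+\ell v_{\tau'})$ for $\ell=0,1,\dots$. By Lemmas 5.2(3) and 2.1 and by (2.1), each step lowers $\deg/\gamma$ by an amount between
$$\prod_i\mu_i(\tau')\qquad\text{and}\qquad\prod_i\mu_i(\sigma').\tag{5.5}$$
Such a $\sigma'$ is obtained by enlarging the cone of Lemma 5.5(1). So the net is not eventually bounded if $k\ge3$.

*Raising $\deg/\gamma$.* Let $k\ge4$. Enlarge the cone of Lemma 5.5(1) to a cone $\tau$ of dimension $k-2$ not containing $u_1$. Complete its generators to a basis by $y,y'$, put $y''=-y-y'$, and add a large multiple of $v_\tau$ to each of these three vectors. Then $\operatorname{cone}(\tau,y,y')$ and $\operatorname{cone}(\tau,y,y'')$ are adjacent smooth cones with generators in $U_r$, and neither contains $u_1$.

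In a refinement of $\Sigma_j$ containing both, subdivide successively $\operatorname{cone}(\tau,y_\ell)$, where $y_\ell=y+\ell v_\tau$. The adjacent generators in $V$ remain $y',y''$, and
$$y'+y''=-y_\ell+\ell v_\tau+z$$
for a fixed $z$ in the span of $\tau$. In Lemma 2.1(2) we therefore have
$$\sum a_l=(k-2)\ell+O(1),\qquad d_i=-\ell\mu_i(\tau)+O(1),$$
and the defects tend to $\mu_i(\tau)$. So step $\ell$ changes $\deg/\gamma$ by
$$\big(k-(k-2)\big)\,\ell\prod_i\mu_i(\tau)+o(\ell).$$
Hence $\deg/\gamma$ tends to $+\infty$.

*Combining the two.* Choose a neighbourhood $U'\subseteq U$ that meets the two adjacent cones only in $0$. Let $\eta>0$. Enlarging a cone from Lemma 5.5(2), we find $\tau'\subset\sigma'\subseteq U'$ for which both numbers in (5.5) lie in $(0,\eta)$. By Lemma 2.2, one refinement of $\Sigma_j$ contains $\sigma'$ and the two adjacent cones.

Given a real number $\xi$, first raise $\deg/\gamma$ above $\xi/\gamma$. This does not affect $\sigma'$. Then lower it towards $-\infty$ in steps smaller than $\eta$. At some stage $|\deg-\xi|\le|\gamma|\eta$. Since $j$ and $\eta$ are arbitrary, $\xi$ is a cluster value. The set of cluster values is closed in $[-\infty,+\infty]$, so (3) follows.

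Finally, let $n=3$. The construction in Proposition 5.3 applies to any finite number of concave functions at once, and gives convergence for all triples among them. A diagonal argument handles a countable family. ∎

*Proof of Theorem 1.3.* Since $\mathbf D$ is not Cartier, every fan has a maximal cone on which $\phi$ is not linear. So $\kappa=n$, and for $n\ge4$ we apply Theorem 1.2(3).

Let $n=3$. By Lemma 4.1, no cluster value exceeds $6\operatorname{vol}(\Delta)$. The proof of Proposition 5.3 gives arbitrarily fine fans whose degree is arbitrarily close to $6\operatorname{vol}(\Delta)$, with $t$ arbitrarily small. By Proposition 4.3(2), their maximal cones have defect at most $6t$.

If such a fan has no wall of positive defect, choose a maximal cone $\operatorname{cone}(v_1,v_2,v_3)$ of positive defect and subdivide $\operatorname{cone}(v_1,v_2)$. The degree does not change. The new wall $\operatorname{cone}(v_1+v_2,v_3)$ has positive defect. The adjacent cones have defect at most $8t$, again by Proposition 4.3(2).

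In either case, (5.5) lets us lower the degree towards $-\infty$ in steps of size at most $(8t)^3$. Hence every number below $6\operatorname{vol}(\Delta)$ is a cluster value. ∎

## 6. Examples

We end with the two examples announced in the introduction. Both have rational coefficients.

**Example 6.1** (nef in the sense of [Bot], but not integrable)**.** Let $n\ge3$. Let $v_1,\dots,v_n$ generate a cone of the fan $\Sigma_0$ of $\mathbb P^n$, and put
$$v_{j+n}=v_j+\dots+v_{j+n-1},\qquad\sigma_j=\operatorname{cone}(v_{j+1},\dots,v_{j+n}).$$
By the Perron–Frobenius theorem, the cones $\sigma_j$ decrease to a ray. This ray lies in no rational hyperplane, because $x^n-x^{n-1}-\dots-1$ is irreducible.

Let $\Sigma_j$ be obtained by subdividing $\sigma_0,\dots,\sigma_{j-1}$. Starting from an invariant hyperplane $H_0$, choose rational numbers $\varepsilon_j>0$ such that $H_j=\pi^*H_{j-1}-\varepsilon_jE_j$ is ample on $X_{\Sigma_j}$. The support functions of the $H_j$ stabilize at every rational point. They define a toric $b$-divisor $\mathbf D$ whose function is linear on no $\sigma_j$.

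Any fan $\Sigma'\in R(\Sigma_0)$ has a cone containing some $\sigma_j$, so $\mathbf D$ is not Cartier. By Lemma 2.2, there is a common smooth refinement of $\Sigma'$ and $\Sigma_j$ containing $\sigma_j$. On it, the incarnation of $\mathbf D$ is the pull-back of $H_j$. Thus $\mathbf D$ is nef on a cofinal set of fans. By Theorem 1.1 it is not integrable.

**Example 6.2** (concave, but not nef in the sense of [Bot])**.** Let $\phi_0(x,y)$ be the concave function from [Bot, §5], equal to $xy/(x+y)$ on the positive quadrant and to $\min(x,y)$ elsewhere. Put $\phi(x,y,z)=\phi_0(x,y)$. Every sufficiently fine smooth fan $\Sigma'$ has the generators $\pm(0,0,1)$ and $v=(4,2,1)$, and the planes $x=0$, $y=0$ and $x=4z$ are unions of its cones.

Suppose that $\phi_{\Sigma'}$ is concave. It vanishes at $\pm(0,0,1)$, so it is independent of $z$. Choose a maximal cone $\operatorname{cone}(v,v',v'')$ with $v'=(4c,b,c)$. Smoothness gives $b-2c=\pm1$, so $(4c,b)$ is primitive.

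This cone projects into the positive quadrant, and $\phi_0$ agrees with one linear function at the projections of its generators. Since $\phi_0$ is strictly concave there transversally to the rays, these projections lie on only two rays. They are the rays through $(2,1)$ and $(4c,b)$. Hence $v,v',v''$ all have even first coordinate, which contradicts smoothness.

So no incarnation on a sufficiently fine smooth fan is nef. Theorem 1.2 applies to this $b$-divisor nonetheless.
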